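\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:}}

\begin{document}

\title{{\sc Random Disclosure Costs:\\ A Short Proof of Existence and Uniqueness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the equilibrium theorem of Bertomeu, Cheynel, and Hu (2026) for a sender who privately observes her value and an independent disclosure cost. If the cost is positive with positive probability, a partial disclosure equilibrium exists whenever values have a thin lower tail, and it is unique under a monotone likelihood ratio. Existence follows from integrating the equilibrium condition against an exponential weight, because the integral is a product of two positive factors. Uniqueness follows from the sign of one integrand. Neither step uses a derivative or an auxiliary model. We also give short proofs of the comparative statics. With normal costs, greater cost uncertainty always reduces disclosure if the mean cost is nonpositive, but the claim that it does so for all large variances fails whenever the mean cost is positive.
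\end{abstract}

\section{Introduction}

Disclosure theory offers two standard reasons why the unraveling argument of Grossman (1981) and Milgrom (1981) can fail. Revealing information may be costly, as in Jovanovic (1982) and Verrecchia (1983), or the sender may have nothing to reveal, as in Dye (1985) and Jung and Kwon (1988). Bertomeu, Cheynel, and Hu (2026), hereafter BCH, represent both frictions by one privately observed random cost. Their Lemma 4.1 and Proposition 4.1, which together we call the main theorem, treat costs that are independent of a possibly unbounded firm value. The theorem characterizes the non-disclosure price, establishes its existence under a thin lower tail, and establishes its uniqueness under a monotone likelihood ratio.

In this study, we prove that theorem by a shorter route and with no added hypothesis. The difficulty is to find a price at which silent firms are undervalued on average. When values are unbounded below, there is no worst price from which to start. BCH first compare the model with an auxiliary fixed-cost model. They rewrite the latter in terms of the gap between a threshold and the mean below it, and identify the reciprocal of this gap with the logarithmic derivative of the integrated distribution function. They then bound that function in the tail, integrate a differential inequality to reach a contradiction, solve the auxiliary model, and return to the original one.

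We replace these steps with a single identity, equation (\ref{key}). The undervaluation of silent firms, integrated over all candidate prices $y$ with weight $e^{-ay}$, is the product of a factor that depends only on values and a factor that depends only on costs. The thin tail makes the first factor finite, and the second is positive for large $a$. Some price therefore undervalues silent firms. For uniqueness, we subtract the equilibrium conditions at two prices and obtain an integrand of constant sign. This requires neither differentiability nor a strictly monotone likelihood ratio. We then use similar sign comparisons for the comparative statics, and correct two auxiliary claims of BCH along the way.

Our argument draws on several earlier ideas. The model, the function $\Gamma$ used below, and its sign at the prior mean come from BCH, whose proof of the theorem is the only other one we know. The factorization is the product rule for the Laplace transform of a convolution. Such transforms are a standard way to rule out solutions of convolution equations (see, e.g., Diekmann and Kaper 1978), and our contribution is to apply them to this existence problem. The uniqueness step is the single-crossing argument of Karlin and Rubin (1956). BCH also rely on likelihood ratio orderings, and Bagnoli and Bergstrom (2005) survey the properties of logconcavity behind uniqueness with a fixed cost. We compare extremal equilibria in the manner of Milgrom and Roberts (1994). Kartik, Lee, and Suen (2026) make such comparisons for a known cost of either sign, and Bird (2018) studies privately known costs in a dynamic model.

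Section \ref{sec:model} sets out the model. Section \ref{sec:main} states the main theorem and explains its proof. Section \ref{sec:cs}, on which that proof does not depend, treats type-dependent costs and comparative statics. Section \ref{sec:end} concludes, and the Appendix contains all proofs.

\section{The Disclosure Model}\label{sec:model}

A manager privately observes a firm value $\tx$ and a disclosure cost $\tc$. The value has a p.d.f. $f$ on $\R$ and a finite mean $\mu$. We do not restrict its support, so both $\R^+$ and $\R$ are covered. The cost takes values in $[-\infty,\infty]$ and has conditional c.d.f. $H(\cdot|x)$, which may have mass points. We write $\Hb\equiv 1-H$.

Disclosure yields $x-c$, and silence yields a price $y=P(\emptyset)$. The manager discloses when indifferent, and hence withholds exactly when $x-c<y$. Define
\begin{equation}\label{def}
N(y)\equiv\Pr(\tx-\tc<y),\qquad
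\Gamma(y)\equiv\E\big((\tx-y)\mathbf{1}_{\tx-\tc<y}\big).
\end{equation}
Thus $N(y)$ is the probability of silence, which is nondecreasing in $y$, and $\Gamma(y)$ is the expected profit from buying every silent firm at price $y$.

\begin{definition}
A partial disclosure equilibrium is a price $y\in\R$ such that $N(y)>0$ and $y=\E(\tx\,|\,\tx-\tc<y)$.
\end{definition}

Multiplying by $N(y)$ shows that $y$ is such an equilibrium if and only if $N(y)>0$ and $\Gamma(y)=0$.

\section{Equilibrium: Existence and Uniqueness}\label{sec:main}

In this section, $\tc$ is independent of $\tx$ and has c.d.f. $H$. We begin with the characterization in BCH's Lemma 4.1.

\begin{lemma}\label{char}
The function $\Gamma$ is continuous and satisfies
\begin{equation}\label{gam}
\Gamma(y)=\int z\,\Hb(z)f(y+z)\,dz\ \le\ \Hb(0)(\mu-y).
\end{equation}
The inequality is strict if $\tx$ has support $\R$ and $H$ is not constant on $\R$.
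\end{lemma}

When $H(0)<1$, every equilibrium price is therefore at most $\mu$. With support $\R$, it is strictly below $\mu$ except in the degenerate case where $|\tc|=\infty$ almost surely.

As in BCH, $\tx$ has a \textit{thin lower tail} if $\lim_{x\to-\infty}e^{-ax}f(x)=0$ for every $a>0$. The \textit{monotone likelihood ratio property} refers to the translates of $f$ and amounts to logconcavity. That is, $\{f>0\}$ is an interval, on which $f(y+z)/f(y)$ is nonincreasing in $y$ for each $z>0$ and nondecreasing in $y$ for each $z<0$.

\begin{proposition}[Main theorem]\label{main}
Let $\tc$ be independent of $\tx$.\\
(i) If $H(0)=1$, no partial disclosure equilibrium exists.\\
(ii) If $H(0)<1$ and $\tx$ has a thin lower tail, a partial disclosure equilibrium exists.\\
(iii) If, in case (ii), $f$ also has the monotone likelihood ratio property, this equilibrium is unique.
\end{proposition}

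If $\tx$ has support $\R$ and $H(0)<1$, then $N(y)\ge\Hb(0)\Pr(\tx\le y)>0$ for all $y$. The equilibria are then exactly the roots of $\Gamma$, which is how BCH state their Proposition 4.1. A distribution on $\R^+$ always has a thin lower tail, so the logconcave case of their Proposition 3.4 is included as well.

The idea behind existence is to consider all prices at once. If the price $y$ receives weight $e^{-ay}$, the pricing error $z=x-y$ receives a weight proportional to $e^{az}$, whatever the value $x$. Values and costs therefore separate:
\begin{equation}\label{key}
\int e^{-ay}\,\Gamma(y)\,dy
=\underbrace{\int e^{-ax}f(x)\,dx}_{M(a)}\ \cdot\
\underbrace{\int z\,\Hb(z)e^{az}\,dz}_{K(a)}.
\end{equation}
Overpriced silent firms ($z<0$) subtract at most $1/a^2$ from $K(a)$. Underpriced firms that stay silent to save the cost ($z>0$) add a positive amount that does not shrink as $a$ grows. Hence $\Gamma$ is positive somewhere, and it must reach zero by the time the price rises to $\mu$.

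\begin{remark}
The existence proof needs only one $a>0$ with $M(a)<\infty$ and $K(a)>0$. For a fixed cost $c_0>0$, we have $K(a)=e^{ac_0}(ac_0-1)/a^2$, so it is enough that $M(a)<\infty$ for some $a>1/c_0$.
\end{remark}

For the Laplace density $\frac12e^{-|x|}$, this criterion gives existence whenever $c_0>1$. The constant is sharp, since BCH's Example 4.1 shows that no partial disclosure equilibrium exists when $c_0<1$.

\section{Type Dependent Costs and Comparative Statics}\label{sec:cs}

We now allow the cost to depend on the value. BCH's proofs for this case take the equilibrium condition to be continuous in the price. We assume that
\begin{equation}\label{reg}
\Pr(\tx-\tc=y,\ \tc<0)=0\quad\text{for every } y\in\R.
\end{equation}
This holds if costs are nonnegative, if they are independent of $\tx$, or if $\tx-\tc$ has no finite mass point.\footnote{Some such condition is needed when indifferent managers must disclose. Take $\mu<w<\E(\tx|\tx>\mu)$, and let $\tx-\tc$ equal $-1$ if $\tx>\mu$ and $w$ otherwise. The mean value of silent firms is above $y$ for $-1<y\le w$ and below $y$ for $y>w$, so no partial disclosure equilibrium exists.} Let $D$ be the probability of disclosure at the highest partial disclosure equilibrium price, with $D=1$ if there is no such equilibrium. This is the equilibrium that BCH select, building on Farrell (1993) and Bertomeu and Cianciaruso (2018).

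\begin{lemma}\label{test}
If $N(y_0)>0$ and $\Gamma(y_0)\ge0$, a highest partial disclosure equilibrium price exists and is at least $y_0$. In particular, $D\le 1-N(y_0)$.
\end{lemma}

To compare two environments, it thus suffices to evaluate $N$ and $\Gamma$ in one of them at the equilibrium price of the other. Under (\ref{reg}), the next result recovers the first part of BCH's Proposition 3.3 and their Corollary 3.2. It also shows that their likelihood ratio condition is unnecessary when costs are nonnegative.

\begin{corollary}\label{cs}
(i) Let $\tx\ge0$. Either $\tx-\tc\ge0$ almost surely, so that the price zero supports unraveling, or a partial disclosure equilibrium exists.\\
(ii) Let two cost distributions satisfy $\Hb_1\ge\Hb_0$. Suppose that costs are nonnegative, or that the ratio $\Hb_1(x-y|x)/\Hb_0(x-y|x)$ is nondecreasing in $x$ for each $y$.\footnote{The ratio is $+\infty$ where only the denominator vanishes. Points where both terms vanish are ignored.} Then $D_1\le D_0$.\\
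(iii) If $\tc\ge0$, the probability of disclosure in the environment $(\alpha\tx,\tc)$ is nondecreasing in $\alpha>0$.
\end{corollary}

The second part of BCH's Proposition 3.3 asserts that partial disclosure coexists with unraveling when the cost density on $[0,x]$ vanishes at $c=x$ with a negative slope. This part requires further assumptions, because investors' losses on firms with $x<y$ can outweigh their gains at every price.

\begin{example}\label{ex}
Let $f(x)=e^{-x}$ for $x>0$, and let $\Hb(c|x)=(1-c/x)^2e^{-c/x^2}$ for $0\le c\le x$. The cost density is smooth, is positive on $[0,x)$, and vanishes at $c=x$ with slope $-2e^{-1/x}/x^2<0$. Yet no partial disclosure equilibrium exists.
\end{example}

We turn last to uncertainty about costs, the subject of BCH's Proposition 4.2.

\begin{proposition}\label{normal}
Let $\tc$ be independent of $\tx$ and normal, with mean $m$ and standard deviation $\sigma$. In (i) and (ii), suppose that a partial disclosure equilibrium exists at $(m,\sigma)$.\\
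(i) If $m'>m$, then $D(m',\sigma)<D(m,\sigma)$.\\
(ii) If $m\le0$ and $\sigma'>\sigma$, then $D(m,\sigma')<D(m,\sigma)$.\\
(iii) If $m>0$, then $D(m,\sigma)<1/2$ for all large $\sigma$, and $D(m,\sigma)\to1/2$ as $\sigma\to\infty$.
\end{proposition}

BCH state that disclosure decreases in $\sigma$ if $m$ is small enough or $\sigma$ is large enough. Part (ii) proves the first alternative with the explicit cutoff $m\le0$, valid for all $\sigma$. Part (iii) shows that the second fails for every $m>0$, since a function that approaches its limit from below cannot be eventually decreasing. Their argument concerns the effect of $\sigma$ on the price, but $\sigma$ also changes the probability of disclosure at a given price.

\section{Conclusion}\label{sec:end}

With independent costs, the equilibrium condition is a convolution of the value density with a function that changes sign once. The convolution gives existence, through an exponential weight, and the single sign change gives uniqueness. The thin tail has one role in each step: it makes the weighted integral finite, and it excludes the geometric decay of the density that two distinct equilibria would require.

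\section*{Appendix}

\pf{Lemma \ref{char}} Conditioning on $\tx$ in (\ref{def}) and setting $z=x-y$ gives the equality. The inequality follows by integrating $z\Hb(z)\le z\Hb(0)$, which is strict on a half-line if $H$ is not constant. Since $\tx$ has a density and is independent of $\tc$, we have $\Pr(\tx-\tc=y)=0$ for every $y\in\R$. Dominated convergence in (\ref{def}) then gives continuity. \qed

\pf{Proposition \ref{main}} Part (i): Here $\tc\le0$ almost surely, so silent firms have $x<y$. Hence $\Gamma(y)<0$ whenever $N(y)>0$.

\smallskip\noindent Part (ii): Since $\Pr(\tc>0)>0$, there is $b>0$ with $\Hb(b)>0$. Fix $a>0$ so large that
\[
K(a)\ \ge\ \int_{-\infty}^0 ze^{az}\,dz+\Hb(b)\int_0^b z\,dz
\ =\ -\frac1{a^2}+\frac{b^2\,\Hb(b)}{2}\ >\ 0,
\]
where $K(a)=+\infty$ is allowed. The thin tail gives $f(x)\le e^{2ax}$ for all sufficiently negative $x$, so $0<M(a)<\infty$. By (\ref{gam}) and the substitution $x=y+z$,
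\[
\int e^{-ay}\,\Gamma(y)\,dy=\int z\,\Hb(z)\left(\int e^{-ay}f(y+z)\,dy\right)dz=M(a)K(a)>0.
\]
The interchange is Tonelli's theorem, applied separately to $z>0$ and $z<0$; the latter part is at most $M(a)/a^2$ in absolute value. Hence $\Gamma(y_0)>0$, and so $N(y_0)>0$, for some $y_0$. By (\ref{gam}), $y_0<\mu$ and $\Gamma(\mu)\le0$. The continuous function $\Gamma$ thus has a root $y\in(y_0,\mu]$, and $N(y)\ge N(y_0)>0$.

\smallskip\noindent Part (iii): Suppose that $y_1<y_2$ are both equilibria. Each is a conditional mean of $\tx$, and so lies in the interior of the interval $\{f>0\}$. Then
\[
0=\frac{\Gamma(y_1)}{f(y_1)}-\frac{\Gamma(y_2)}{f(y_2)}
=\int z\,\Hb(z)\left(\frac{f(y_1+z)}{f(y_1)}-\frac{f(y_2+z)}{f(y_2)}\right)dz.
\]
By the monotone likelihood ratio property, the integrand is nonnegative, so it vanishes almost everywhere. For $z<0$ we have $\Hb(z)\ge\Hb(0)>0$. Writing $d=y_2-y_1$ and $\lambda=f(y_1)/f(y_2)$, we obtain $f(u)=\lambda f(u+d)$ for almost every $u<y_1$. Iterating, there is a $u<y_1$ with $f(u-nd)=\lambda^nf(u)>0$ for all integers $n\ge0$. This contradicts the thin tail for any $a>0$ with $\lambda e^{ad}\ge1$. \qed

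\pf{Lemma \ref{test}} For $y\ge\max(y_0,0)$, we have $\Gamma(y)\le\E|\tx|-yN(y_0)$. Hence $P\equiv\sup\{y\ge y_0:\Gamma(y)\ge0\}$ is finite. By dominated convergence, $\Gamma$ is left-continuous and
\[
\Gamma(y+)-\Gamma(y)=\E\big(\tc\,\mathbf{1}_{\tx-\tc=y}\big),
\]
which is nonnegative by (\ref{reg}). Therefore $0\le\Gamma(P)\le\Gamma(P+)\le0$. So $P$ is the highest root of $\Gamma$, and $N(P)\ge N(y_0)>0$. \qed

\pf{Corollary \ref{cs}} Part (i): If $N(0)=0$, almost every manager discloses at the price zero. Otherwise $N(0)>0$ and $\Gamma(0)\ge0$, and Lemma \ref{test} applies.

\smallskip\noindent Part (ii): Let $y$ be the highest partial disclosure equilibrium price under $H_0$. If there is no such equilibrium, $D_0=1$ and the claim is trivial. Put $w_j(x)=\Hb_j(x-y|x)$. There is a finite $\lambda$ such that, almost surely,
\[
(\tx-y)\big(w_1(\tx)-\lambda w_0(\tx)\big)\ge0.
\]
With nonnegative costs, take $\lambda=1$, since $w_0=w_1=1$ for $x<y$. Under the ratio condition, take $\lambda=\inf_{x>y}w_1(x)/w_0(x)$, which is finite because some silent firms have values above their mean $y$. Taking expectations gives $\Gamma_1(y)\ge\lambda\Gamma_0(y)=0$. Also $N_1(y)\ge N_0(y)>0$. By Lemma \ref{test}, $D_1\le1-N_1(y)\le 1-N_0(y)=D_0$.

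\smallskip\noindent Part (iii): Dividing payoffs by $\alpha$ turns $(\alpha\tx,\tc)$ into $(\tx,\tc/\alpha)$ and leaves $D$ unchanged. The cost $\tc/\alpha$ is nonnegative and nonincreasing in $\alpha$, so part (ii) applies. \qed

\pf{Example \ref{ex}} We have $N(y)=0$ for $y\le0$. For $x>y>0$, setting $t=(x-y)/x^2$ gives $(x-y)\Hb(x-y|x)=y^2te^{-t}\le y^2/e$. Hence, for every $y>0$,
\[
\Gamma(y)\le\frac{y^2}{e}\,e^{-y}-\int_0^y(y-x)e^{-x}\,dx
\le y^2e^{-y}\Big(\frac1e-\frac12\Big)<0,
\]
so no price is a partial disclosure equilibrium. \qed

\pf{Proposition \ref{normal}} We use the standard fact that the normal hazard rate $-(\log\Hb)'$ is positive and increasing (Bagnoli and Bergstrom 2005). In parts (i) and (ii), $y$ is the highest equilibrium price at $(m,\sigma)$, and the subscript $1$ refers to the modified cost.

\smallskip\noindent Part (i): The ratio $\Hb(z-(m'-m))/\Hb(z)$ exceeds one and increases in $z$. The proof of Corollary \ref{cs}(ii) applies, now with $N_1(y)>N(y)$.

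\smallskip\noindent Part (ii): Let $\beta=\sigma/\sigma'<1$, and consider the cost $\tc/\beta$, whose survival function is $\Hb(\beta z)$. Since $z\Hb(\beta z)\ge z\Hb(z)$ for all $z$, we have $\Gamma_1(y)\ge\Gamma(y)=0$. Let $\rho>0$ be the hazard rate of $\tc$ at zero. The hazard rate is at least $\rho$ to the right of zero and at most $\rho$ to the left. Integrating it between $\beta z$ and $z$ gives, for $z\ne0$,
\[
\Hb(\beta z)\ \ge\ \Hb(z)\,e^{(1-\beta)\rho z}\ >\ \Hb(z)\big(1+(1-\beta)\rho z\big).
\]
Integrating against $f(y+z)$ yields $N_1(y)>N(y)+(1-\beta)\rho\,\Gamma(y)=N(y)$. By Lemma \ref{test}, a partial disclosure equilibrium exists at $(m/\beta,\sigma')$, and $D(m/\beta,\sigma')<D(m,\sigma)$. Since $m/\beta\le m$, part (i) gives $D(m,\sigma')\le D(m/\beta,\sigma')$.

\smallskip\noindent Part (iii): Let $\Phi$ and $\phi$ be the standard normal c.d.f. and p.d.f., so that $N(y)=\E\,\Phi((y+m-\tx)/\sigma)$. Put $y_0=\mu-m/2$. As $\sigma\to\infty$, dominated convergence and the bound $|\Phi(t)-\frac12|\le|t|$ give
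\[
\Gamma(y_0)\to\frac m4,\qquad
\sigma\Big(N(y_0)-\frac12\Big)\to\frac{m\,\phi(0)}2,\qquad
N(\mu)\to\frac12.
\]
For large $\sigma$, Lemmas \ref{char} and \ref{test} therefore place the highest equilibrium price in $[y_0,\mu]$. It follows that $\frac12<N(y_0)\le1-D\le N(\mu)$, and the last term tends to $\frac12$. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bagnoli, M., and T. Bergstrom (2005). Log-concave probability and its applications. \textit{Economic Theory} 26, 445--469.
\item Bertomeu, J., E. Cheynel, and K. Hu (2026). Random disclosure costs: A unified theory of disclosure. arXiv:2610.27627.
\item Bertomeu, J., and D. Cianciaruso (2018). Verifiable disclosure. \textit{Economic Theory} 65, 1011--1044.
\item Bird, D. (2018). Dynamic disclosure with uncertain disclosure costs. Pinhas Sapir Center Discussion Paper 5-2018, Tel Aviv University.
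\item Diekmann, O., and H. G. Kaper (1978). On the bounded solutions of a nonlinear convolution equation. \textit{Nonlinear Analysis} 2, 721--737.
\item Dye, R. A. (1985). Disclosure of nonproprietary information. \textit{Journal of Accounting Research} 23, 123--145.
\item Farrell, J. (1993). Meaning and credibility in cheap-talk games. \textit{Games and Economic Behavior} 5, 514--531.
\item Grossman, S. J. (1981). The informational role of warranties and private disclosure about product quality. \textit{Journal of Law and Economics} 24, 461--483.
\item Jovanovic, B. (1982). Truthful disclosure of information. \textit{Bell Journal of Economics} 13, 36--44.
\item Jung, W.-O., and Y. K. Kwon (1988). Disclosure when the market is unsure of information endowment of managers. \textit{Journal of Accounting Research} 26, 146--153.
\item Karlin, S., and H. Rubin (1956). The theory of decision procedures for distributions with monotone likelihood ratio. \textit{Annals of Mathematical Statistics} 27, 272--299.
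\item Kartik, N., F. X. Lee, and W. Suen (2026). Multi-sender disclosure with costs. arXiv:2601.10048.
\item Milgrom, P. R. (1981). Good news and bad news: Representation theorems and applications. \textit{Bell Journal of Economics} 12, 380--391.
\item Milgrom, P., and J. Roberts (1994). Comparing equilibria. \textit{American Economic Review} 84, 441--459.
\item Verrecchia, R. E. (1983). Discretionary disclosure. \textit{Journal of Accounting and Economics} 5, 179--194.
\end{list}

\end{document}
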